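\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{construction}{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\exlin}{ex_{lin}}

\title{Steiner systems without monochromatic fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{$r$-fan} $F^r$ is the linear $r$-uniform hypergraph formed by an edge $g$, a vertex $v\notin g$, and $r$ edges joining $v$ to the vertices of $g$. The $3$-fan is known as the \emph{sail}. We call $F^r$ \emph{$t$-Ramsey} if every $t$-coloring of the edges of every sufficiently large Steiner system $S(2,r,n)$ contains a monochromatic copy of it.

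The triangle $F^2$ is $t$-Ramsey for every $t$, by Ramsey's theorem. Whether the same is true of the sail was left open by Granath, Gy\'arf\'as, Hardee, Watson and Wu, and again by Gy\'arf\'as and S\'ark\"ozy.

We answer the corresponding question in the negative for every $r\ge4$: there is an absolute constant $t$ such that none of these fans is $t$-Ramsey. We do not decide the case $r=3$, but we construct Steiner triple systems of every large admissible order $n$ that split into $O(\log\log\log n)$ sail-free systems. Thus the $t$-color Ramsey number of the sail is either infinite or at least triply exponential in $t$.
\end{abstract}

\maketitle

\section{Introduction}

An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if no pair of vertices lies in two edges. If it has $n$ vertices and every pair lies in exactly one edge, it is a \emph{Steiner system} $S(2,r,n)$. For such a system to exist, $n$ must be \emph{admissible}, that is, $r-1$ must divide $n-1$ and $\binom r2$ must divide $\binom n2$.

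\vspace{2mm}

The \emph{$r$-fan} $F^r$ is the linear $r$-graph formed by an edge $g$, a vertex $v\notin g$, and $r$ edges joining $v$ to the vertices of $g$. So $F^2$ is the triangle, and $F^3$ is called the \emph{sail}. Write $\exlin(n,F)$ for the largest size of an $F$-free linear $r$-graph on $n$ vertices. F\"uredi and Gy\'arf\'as \cite{FG} extended Mantel's theorem by proving $\exlin(n,F^r)\le n^2/r^2$, with equality only for transversal designs. They also determined $\exlin(3k+2,F^3)$, and Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} finished the Tur\'an problem for the sail by showing that $\exlin(3k+1,F^3)=k^2+1$ for $k\ge3$.

\vspace{2mm}

This paper asks whether Ramsey's theorem for the triangle extends in the same way. A linear $r$-graph $F$ is \emph{$t$-Ramsey} if there is an $n_0$ such that, for $n\ge n_0$, every $t$-coloring of the edges of every $S(2,r,n)$ contains a monochromatic $F$. The least such $n_0$ is denoted by $R(F,t)$, and we put $R(F,t)=\infty$ if there is none. Granath, Gy\'arf\'as, Hardee, Watson and Wu \cite{GGHWW} introduced this notion for $r=3$. They proved that every $1$-Ramsey triple system with at most four edges is $t$-Ramsey for all $t$, with the possible exception of the sail. Gy\'arf\'as and S\'ark\"ozy \cite{GS} extended this to systems with five edges that do not contain the sail, and they singled out the sail as the crucial remaining case. See S\'ark\"ozy \cite{Sa} for partial progress.

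\vspace{2mm}

There are several reasons to expect every fan to be $t$-Ramsey for all $t$. Transversal designs are $r$-partite, and it takes at least $\log_r n$ hypergraphs of this kind to cover all pairs of $n$ vertices. In a projective space of large dimension over a fixed finite field, every $t$-coloring of the lines contains a monochromatic plane \cite{GLR}, and hence a monochromatic fan. Finally, $F^r$ has $k=r+1$ edges on $(r-2)k+3$ vertices, and Shapira and Tyomkyn \cite{ST} showed that \emph{some} monochromatic configuration with these parameters must appear when $r$ is large in terms of $t$. Our main result shows that the expectation is false for every $r\ge4$.

\begin{thm}\label{main}
Let $r\ge4$. Then $F^r$ is not $2^{82}$-Ramsey. Moreover, there is a $t=t(r)$ such that for every sufficiently large admissible $n$, some $S(2,r,n)$ has a $t$-coloring with no monochromatic $F^r$.
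\end{thm}

We have not tried to optimize the constant. For the sail we fall short of a bounded number of colors, and the problem of \cite{GGHWW} remains open. We prove the following.

\begin{thm}\label{sail}
There are absolute constants $C,c>0$ such that the following hold for every sufficiently large admissible $n$.
\begin{enumerate}
\item[(i)] Some $S(2,3,n)$ has a coloring with at most $C\log\log\log n$ colors and no monochromatic sail.
\item[(ii)] Some $S(2,3,n)$ has a coloring with at most $C$ colors and at most $n^{3-c/\log\log n}$ monochromatic sails.
\end{enumerate}
\end{thm}

Part (i) gives $R(F^3,t)\ge\exp\exp\exp(\Omega(t))$. Every $S(2,3,n)$ contains $\Theta(n^3)$ sails, so by part (ii) the problem cannot be settled by showing that a positive proportion of them are monochromatic.

\vspace{2mm}

Our last result identifies a further obstacle to a positive answer. For $\theta\in\R/\Z$, let $\norm\theta$ be its distance from $0$. A \emph{$\delta$-separated family} of size $m$ in a finite abelian group $A$ consists of elements $s_1,\dots,s_m\in A$ and homomorphisms $\chi_1,\dots,\chi_m\colon A\to\R/\Z$ such that
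\[
\norm{\chi_i(s_j-s_i)}\ge\delta\qquad\text{whenever } i\ne j.
\]

\begin{thm}\label{barrier}
If the sail is $t$-Ramsey for every $t$, then for each fixed $\delta>0$, every $\delta$-separated family in a finite abelian group $A$ has size $\abs A^{o(1)}$ as $\abs A\to\infty$.
\end{thm}

The matching vector families in $\Z_q^d$ that are used in coding theory are $(1/q)$-separated. For fixed $q$, Bhowmick, Dvir and Lovett \cite{BDL} deduced that they have size $2^{o(d)}$ from the polynomial Freiman--Ruzsa conjecture, which was later proved by Gowers, Green, Manners and Tao \cite{GGMT}. A proof that the sail is $t$-Ramsey for all $t$ would recover this bound and extend it to all finite abelian groups.

\vspace{2mm}

Let $G$ be a graph with vertex set $X$. An \emph{$r$-extension} of $G$ is a linear $r$-graph on a disjoint union $X\cup Z_1\cup\dots\cup Z_{r-2}$, obtained by adding to every edge of $G$ one vertex from each $Z_l$. The vertices of $X$ are \emph{old}, the others are \emph{new}, and the \emph{cost} of the extension is the number of new vertices. For $r=3$ these are the extensions of proper edge-colorings used in \cite{FG}. Our task will be to split a complete graph into few graphs having fan-free extensions of linear total cost. This is done by the three constructions below.

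\begin{construction}\label{c1}
Take a $\delta$-separated family of size $m$ in $A$, and let $X$ be a set of size $N\ge m\abs A^8$. Put $J=\{1,2\}^3$ and $q=\lceil4/\delta\rceil$. Split $X$ as evenly as possible into \emph{classes} $X_1,\dots,X_m$, and for $x\in X_i$ write $s_x=s_i$ and $\chi_x=\chi_i$. Give each $x\in X$ a vector $a(x)=(a_j(x))_{j\in J}\in A^J$, using the vectors as evenly as possible within each class.

For $x,y$ in different classes, let
\[
\theta_j(x,y)=\chi_x\bigl(a_j(y)-a_j(x)\bigr),
\]
and let $P(x,y)$ be obtained from $(\theta_j(x,y))_{j\in J}$ by rounding each entry to a nearest multiple of $1/q$. When we write such a pair as $x_1x_2$, the vertex $x_1$ is the one whose class has the smaller index. The \emph{type} of $x_1x_2$ is $(P(x_1,x_2),P(x_2,x_1))$.

Fix a type $T=(P^1,P^2)$, and let $G_T$ be the graph of all pairs of this type. For $j=(\alpha,\beta,\gamma)\in J$, put
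\[
\omega_j=P^\alpha_j+P^\beta_j-P^\gamma_j,\qquad
\varepsilon_j=\begin{cases}1&\text{if }\norm{\omega_j}\le\delta/2,\\0&\text{otherwise.}\end{cases}
\]
The \emph{label} of an edge $x_1x_2$ of $G_T$ is the vector in $A^J$ whose entry at $j=(\alpha,\beta,\gamma)$ is
\begin{equation}\label{label}
a_j(x_1)+a_j(x_2)+\varepsilon_js_{x_\gamma}.
\end{equation}
Split the edges with each label into as few matchings as possible. For each matching take one new vertex and add it to all edges of the matching. Call the resulting $3$-graph $H_T$.
\end{construction}

\begin{construction}\label{c2}
Let a linearly ordered set $X$ be partitioned into $m$ classes of size at most $M$, where $M\ge2$, and let $G$ be the graph of all pairs inside classes. Put $d=\lceil\sqrt{\log M}\,\rceil$ and $b=\lceil M^{1/d}\rceil$. Choose a map $p\colon X\to[b]^d$ that is injective on each class, and index the classes by distinct pairs $(i,i')$ with $1\le i,i'\le\lceil\sqrt m\,\rceil$.

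For $x<y$ in the class $(i,i')$, let $\ell$ be the Euclidean distance between $p(x)$ and $p(y)$. Add to $xy$ the new vertices
\[
\Bigl(i,\ \ell,\ \frac{p(x)+p(y)}2\Bigr)\in Z_1
\qquad\text{and}\qquad
\bigl(i',\ \ell,\ 2p(y)-p(x)\bigr)\in Z_2,
\]
where $Z_1$ and $Z_2$ are regarded as disjoint.
\end{construction}

\begin{construction}\label{c3}
Let $X$ be partitioned into classes of size at most $M$. Let $2\le k\le M$ and $M'=\lceil M/k\rceil$. Choose a map $x\mapsto(i(x),p(x))\in[k]\times\Z_{M'}$ that is injective on each class. Let $G$ consist of the pairs $xy$ inside classes with $i(x)\ne i(y)$. Add to each such pair the new vertex
\[
\bigl(\{i(x),i(y)\},\ p(x)+p(y)\bigr).
\]
\end{construction}

\begin{remark}
Construction \ref{c1} is the main step. It uses a bounded number of colors to cover all pairs between an unbounded number of classes. The remaining pairs lie in classes that are much smaller than the available set of new vertices, and Constructions \ref{c2} and \ref{c3} exploit this.

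Shifting by a codeword that only its own linear form detects is an idea of Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLN}, who used it to build graphs with many large induced matchings. In \eqref{label}, the type decides whether the shift is applied, which lets us cover every pair between classes. Construction \ref{c2} rests on Behrend's use of spheres \cite{Be}, and Alon, Moitra and Sudakov \cite{AMS} used a similar midpoint argument to cover nearly complete graphs by induced matchings.
\end{remark}

\noindent\textit{Notation.} Logarithms are natural unless a base is shown, and $[k]=\{1,\dots,k\}$. Two distinct vertices are \emph{adjacent} if some edge contains both, and $\Gamma(v)$ is the set of vertices adjacent to $v$. In particular, $v\notin\Gamma(v)$.

Section \ref{sec2} deduces the three theorems from the properties of the constructions, and Section \ref{sec3} verifies these properties.

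\section{Proofs of Theorems \ref{main}, \ref{sail} and \ref{barrier}}\label{sec2}

A linear $r$-graph contains $F^r$ if and only if some edge is contained in $\Gamma(v)$ for some vertex $v$. It follows that $r$-partite linear $r$-graphs are $F^r$-free. Also, in an $r$-extension such a vertex $v$ must be old, because every edge meets $Z_l$ and no two vertices of $Z_l$ are adjacent. We use these facts without further comment.

The following lemma is proved in Section \ref{sec3}.

\begin{lemma}\label{props}
\leavevmode
\begin{enumerate}
\item[(a)] In Construction \ref{c1} there are at most $q^{16}$ types, and each $H_T$ is a sail-free $3$-extension of $G_T$ of cost at most $8N$.
\item[(b)] Construction \ref{c2} gives an $F^4$-free $4$-extension of $G$. If $M$ is sufficiently large, its cost is at most $\sqrt m\,Me^{4\sqrt{\log M}}$.
\item[(c)] Construction \ref{c3} gives a sail-free $3$-extension of $G$ of cost at most $kM$.
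\end{enumerate}
\end{lemma}

We first apply Construction \ref{c1} to a family obtained from a binary code.

\begin{claim}\label{first}
For large $N$, a set of size $N$ can be partitioned into
\[
m\ge N^{1/(100\log\log N)}
\]
classes of size at most $M=\lceil N/m\rceil$ so that the pairs between classes split into at most $2^{80}$ graphs, each having a sail-free $3$-extension of cost at most $8N$. Here $M\to\infty$ as $N\to\infty$.
\end{claim}

\begin{proof}
Let $d=\lfloor\log N/(10\log\log N)\rfloor$. By Hoeffding's inequality, a Hamming ball of radius $d/4$ in $\{0,1\}^d$ has at most $2^de^{-d/8}$ elements. So we can greedily choose $m\ge e^{d/8}$ words $s_1,\dots,s_m\in\{0,1\}^d$ at pairwise distance at least $d/4$. View them as elements of $A=\Z_{2d}^d$, and define
\[
\chi_i(a)=\frac1{2d}\sum_{h=1}^d(1-2s_{i,h})\,a_h\pmod 1.
\]
Then $\chi_i(s_j-s_i)$ is the Hamming distance between $s_i$ and $s_j$ divided by $2d$. For $i\ne j$ this lies in $[1/8,1/2]$, so the family is $(1/8)$-separated.

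We have $m\abs A^8\le(2d)^{9d}\le N$. Hence Lemma \ref{props}(a) applies with $q=32$, and $M\ge\abs A^8\to\infty$.
\end{proof}

The next claim allows us to increase the uniformity.

\begin{claim}\label{pad}
Let $3\le k\le r$. If a graph on $N$ vertices has an $F^k$-free $k$-extension of cost $w$, then it has an $F^r$-free $r$-extension of cost at most $w+r^2N$.
\end{claim}

\begin{proof}
In a $k$-extension, old vertices have degree less than $N$ and new vertices have degree at most $N/2$. So each edge meets fewer than $kN$ others, and the edges can be split greedily into at most $kN$ matchings. Adding one new vertex for each matching gives a $(k+1)$-extension. No adjacency between existing vertices is created, so this extension is $F^{k+1}$-free. Now repeat.
\end{proof}

To complete extensions to Steiner systems, we use two decomposition theorems. A \emph{$K_r$-decomposition} of a graph is a partition of its edges into copies of $K_r$. A graph is \emph{$K_r$-divisible} if $r-1$ divides all its degrees and $\binom r2$ divides its number of edges.

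\begin{thm}[Barber, K\"uhn, Lo and Osthus \cite{BKLO}]\label{dense}
For every $r\ge3$ there is an $\eta>0$ such that, for large $n$, every $K_r$-divisible graph on $n$ vertices with minimum degree at least $(1-\eta)n$ has a $K_r$-decomposition.
\end{thm}

\begin{thm}[Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}, with Montgomery \cite{Mo}]\label{partite}
Let $r\ge3$, let $n$ be large in terms of $r$, and let $G$ be an $r$-partite graph with parts of size $n$. Suppose that each vertex has equally many neighbors in all parts other than its own, and that this number is at least $(1-10^{-7}r^{-3})n$. Then $G$ has a $K_r$-decomposition.
\end{thm}

\begin{lemma}\label{complete}
For all integers $r\ge3$ and $K\ge1$ there is an integer $L\ge6$ such that the following holds for all large admissible $n$, with $N=\lceil n/L\rceil$. Suppose that $K_N$ splits into graphs having $r$-extensions $H_1,\dots,H_t$ of total cost at most $KN$. Then the edges of some $S(2,r,n)$ can be partitioned into
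\begin{itemize}
\item at most $\binom Lr$ hypergraphs that are $r$-partite, and
\item for each $i\in[t]$, $L$ hypergraphs isomorphic to subhypergraphs of $H_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the union of $H_1,\dots,H_t$, taken with disjoint sets of new vertices. It is an $r$-extension of $K_N$ in which each $Z_l$ has size at most $KN$.

Let $\eta$ be given by Theorem \ref{dense}. Put $k=2K(r-2)$, and choose
\[
L\ge\max\{2^{k+1},\,4(k+1)^2/\eta\}.
\]
The nonzero differences of $S=\{2^j-1:0\le j\le k\}\subseteq\Z_L$ are all distinct, so two different translates of $S$ share at most one element.

Split $n$ vertices into parts $V_u$, $u\in\Z_L$, of size $N$ or $N-1$. For each $u$, place a copy of $H$ with its old vertices on $V_u$, first deleting one old vertex if $\abs{V_u}=N-1$. Put its new vertices in the $k$ parts $V_{u+s}$ with $s\in S\setminus\{0\}$, reserving $2K$ of these parts for each $Z_l$. This copy covers all pairs inside $V_u$. Every other pair that it covers joins two different parts indexed by $u+S$. Hence no pair is covered by two copies.

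Each vertex belongs to at most $k+1$ copies, so it lies in at most $(k+1)^2N\le\eta n/2$ covered pairs. The graph of uncovered pairs arises from $K_n$ by deleting edge-disjoint copies of $K_r$, so it is $K_r$-divisible. By Theorem \ref{dense} it has a $K_r$-decomposition, which completes the Steiner system. Each clique of the decomposition meets $r$ different parts. Grouping the cliques by the parts that they meet gives the $r$-partite hypergraphs.
\end{proof}

\subsection{Case 1: $r\ge4$}

In this subsection we prove Theorem \ref{main}. Put $t_0=2^{80}+1$.

\begin{claim}\label{bounded}
For large $N$, the graph $K_N$ splits into at most $t_0$ graphs having $F^r$-free $r$-extensions of total cost at most $r^{43}N$.
\end{claim}

\begin{proof}
Apply Claim \ref{first}, and use Construction \ref{c2} for the pairs inside the classes. Since $M\le2N/m$ and $\log m$ grows faster than $\sqrt{\log N}$, Lemma \ref{props}(b) bounds the cost of this $4$-extension by
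\[
\frac{2Ne^{4\sqrt{\log N}}}{\sqrt m}\le N.
\]
By Claim \ref{pad}, each of the at most $t_0$ graphs has an $F^r$-free $r$-extension of cost at most $(8+r^2)N$. Finally, $t_0(8+r^2)\le2^{82}r^2\le r^{43}$.
\end{proof}

Claim \ref{bounded} and Lemma \ref{complete} prove the second statement of Theorem \ref{main}, with $t(r)=\binom Lr+Lt_0$. To make the number of colors independent of $r$, we complete the extensions in a different way.

\vspace{2mm}

Let $N\equiv1\pmod{2(r-1)}$ be large. Let $H$ be the union of the extensions in Claim \ref{bounded}, taken with disjoint sets of new vertices. Thus $H$ is an $r$-extension of $K_N$, colored with $t_0$ colors and with no monochromatic $F^r$. Split $K_N$ into $r-1$ circulant graphs $R_1,\dots,R_{r-1}$ of degree $(N-1)/(r-1)$, and let $H^h$ be the part of $H$ that extends $R_h$. All the $H^h$ have the same number $E$ of edges.

We first make their degree sequences agree. For each $h$ and $l$, list the edges of $H^h$ so that those with the same vertex in $Z_l$ are consecutive. This partitions $[E]$ into at most $r^{43}N$ intervals. The common refinement of these fewer than $r^2$ partitions has $w\le r^{45}N$ intervals, say of lengths $D_1,\dots,D_w$. Split the new vertices of each $H^h$ according to this refinement, and call the vertex of $H$ from which a vertex arises its \emph{parent}. Splitting preserves linearity. Now every set $Z_l$ of every $H^h$ consists of $w$ vertices, with degrees $D_1,\dots,D_w\le N/2$ in this order.

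Put $\Lambda=r^{48}$ and $Q=r^{50}$. Our vertex set consists of \emph{parts} $V_1,\dots,V_r$, where $V_i$ is the disjoint union of \emph{cells} $C(i,\lambda,u)$, for $\lambda\in[\Lambda]$ and $u\in\Z_Q$. Each cell is a copy of the vertex set of $K_N$. The \emph{kind} of the cell $C(i,\lambda,u)$, and of its vertices, is $\lambda\bmod3$.

For every $\tau\in\Z_3$, every pair $\{i,i'\}\subseteq[r]$, every $j\in[r]\setminus\{i,i'\}$ and every $u\in\Z_Q$, choose an ordered set
\[
W(\tau,\{i,i'\},j,u)
\]
of $w$ vertices of kind $\tau+1$ in $V_j$. We call these sets \emph{stores}. They can be chosen pairwise disjoint, because $r^2Qw\le\lfloor\Lambda/3\rfloor QN$.

Consider a cell $C(i,\lambda,u)$ of kind $\tau$ and an index $i'\ne i$. Put $\mu=\lambda$ if $i<i'$ and $\mu=\lambda+\Lambda$ otherwise, and let $h\equiv i'-i\pmod r$. Place a copy of $H^h$ whose old vertices form this cell and whose sets $Z_1,\dots,Z_{r-2}$ are the stores
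\[
W(\tau,\{i,i'\},j,u+\mu j),\qquad j\in[r]\setminus\{i,i'\},
\]
respecting their orders. Color each edge of the copy by $\tau$ together with its color in $H$. Let $H^*$ be the union of these copies over all cells and all $i'$.

\begin{claim}\label{lin}
The $r$-graph $H^*$ is linear and has no monochromatic $F^r$.
\end{claim}

\begin{proof}
For linearity, it suffices to show that a covered pair determines the copy that covers it. There are three possibilities. A pair inside a part lies in a cell, and there it belongs to exactly one $R_h$. In a pair of different kinds $\tau$ and $\tau+1$, the first vertex is old and the second is new, and the cell of the first and the store of the second determine the copy. Any other covered pair consists of two new vertices in different parts $V_j$ and $V_{j'}$. Their stores determine $\{i,i'\}$, $u+\mu j$ and $u+\mu j'$. As $2\Lambda r\le Q$, these determine $\mu$ and $u$, and hence the copy.

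Now suppose that $e\subseteq\Gamma(v)$ in one color class. Let $e$ belong to the copy given by a cell $C\subseteq V_i$ of kind $\tau$ and by the index $i'$. In this color class all old vertices have kind $\tau$ and all new vertices have kind $\tau+1$.

If $v$ has kind $\tau$, then $v\in C$, since $v$ is adjacent to the old vertices of $e$. The edges joining $v$ to the new vertices of $e$ therefore lie in the same copy as $e$. Replacing new vertices by their parents gives a monochromatic $F^r$ in $H$, a contradiction.

If $v$ has kind $\tau+1$, then it lies in a store belonging to the pair $\{i,i'\}$, since it is adjacent to a new vertex of $e$. So $v\in V_j$ for some $j\notin\{i,i'\}$. But $e$ has a new vertex in $V_j$, and no edge has two new vertices in the same part, again a contradiction.
\end{proof}

\begin{claim}\label{balance}
In $H^*$, each vertex is adjacent to equally many vertices in all parts other than its own, and this number is at most $(\Lambda+1)N$.
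\end{claim}

\begin{proof}
As an old vertex, each vertex gains $(r-2)(N-1)/(r-1)$ neighbors in every other part.

Now consider the $k$-th vertex of a store $W(\tau,\{i,i'\},j,u)$, and let $\Lambda_\tau$ be the number of $\lambda\in[\Lambda]$ congruent to $\tau$ modulo $3$. This vertex is new in $\Lambda_\tau$ copies based in $V_i$ and in $\Lambda_\tau$ copies based in $V_{i'}$, and it has degree $D_k$ in each. An edge from one of the former copies has two vertices in $V_i$, none in $V_{i'}$ and one in every other part. For the latter copies, $i$ and $i'$ exchange roles. So the vertex gains exactly $2\Lambda_\tau D_k\le\Lambda N$ neighbors in every part other than $V_j$.
\end{proof}

The parts have size $\Lambda QN$, and $(\Lambda+1)/(\Lambda Q)<10^{-7}r^{-3}$. By Claim \ref{balance} and Theorem \ref{partite}, the uncovered pairs between different parts have a $K_r$-decomposition. Its cliques form an $r$-partite $r$-graph, to which we give one more color.

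Only the pairs joining different cells of the same part remain. Each part consists of $r^{98}$ cells. Divide these into $r$ equal groups, decompose the complete $r$-partite graph between the groups using Theorem \ref{partite}, and repeat inside each group. This takes $98$ rounds. Each round produces a vertex-disjoint union of $r$-partite $r$-graphs, so it needs only one color.

We have obtained an $S(2,r,r^{99}N)$ with no monochromatic $F^r$, using at most $3t_0+99\le2^{82}$ colors. Since $N$ can be arbitrarily large, Theorem \ref{main} follows.

\subsection{Case 2: $r=3$}

For triple systems we replace Construction \ref{c2} by repeated use of Construction \ref{c3}.

\begin{claim}\label{iterate}
Let a set of size $N$ be partitioned into classes of size at most $M$, and suppose that $\sigma=N/M\ge64$. Then the pairs inside classes split into at most
\[
1+\log_{4/3}\frac{\log N}{\log\sigma}
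\]
graphs having sail-free $3$-extensions of total cost at most $N$.
\end{claim}

\begin{proof}
Let $M_0=M$. Suppose that the current classes have size at most $M_j$, where $M_j>1$, and put $\sigma_j=N/M_j$. Apply Construction \ref{c3} with $k_j=\min\{M_j,\lceil\sqrt{\sigma_j}\,\rceil\}$. By Lemma \ref{props}(c), this costs at most $k_jM_j\le2N/\sqrt{\sigma_j}$. Divide every class according to the value of $i(x)$. The pairs still to be covered are those inside the new classes, which have size at most $M_{j+1}=\lceil M_j/k_j\rceil\le2M_j/k_j$.

If $M_{j+1}=1$, we stop. Otherwise $k_j\ge\sqrt{\sigma_j}$, and so
\[
\sigma_{j+1}\ge\tfrac12\sigma_j^{3/2}\ge\sigma_j^{4/3}\ge4\sigma_j.
\]
Thus step $j$ is performed only if $\sigma^{(4/3)^j}\le N$, and the total cost is at most $4N/\sqrt\sigma\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sail}]
Let $L$ be given by Lemma \ref{complete} for $r=3$ and $K=2^{83}+1$. Put $N=\lceil n/L\rceil$ and apply Claim \ref{first}.

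For (i), note that $\sigma=N/M\ge m/2$, so $\log N/\log\sigma=O(\log\log N)$. By Claim \ref{iterate}, the graph $K_N$ splits into $O(\log\log\log N)$ graphs having sail-free $3$-extensions of total cost at most $KN$. As $L$ is an absolute constant, Lemma \ref{complete} gives the required coloring.

For (ii), cover the pairs inside classes by a single $3$-extension $H_0$, obtained from a proper edge-coloring with at most $M$ colors. It has at most $NM$ edges. Lemma \ref{complete} gives a Steiner triple system with a bounded number of color classes, of which only the $L$ classes coming from $H_0$ can contain sails. A sail is determined by the vertex $v$ and the edge $g$ in its definition. So the number of monochromatic sails is at most $n\cdot LNM=O(n^3/m)$, and the bound on $m$ in Claim \ref{first} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
Suppose that, for some $\delta,\rho>0$, arbitrarily large groups $A$ contain a $\delta$-separated family of size $m\ge\abs A^\rho$. The elements $s_i$ are distinct, so $m\le\abs A$. Apply Construction \ref{c1} with $N=m\abs A^8\le\abs A^9$, and then Claim \ref{iterate} with $\sigma=m\ge N^{\rho/9}$. This splits $K_N$ into at most $t$ graphs having sail-free $3$-extensions of total cost at most $KN$, where $t$ and $K$ depend only on $\delta$ and $\rho$.

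Let $L$ be given by Lemma \ref{complete}. Since $L\ge6$, there is an admissible $n$ with $\lceil n/L\rceil=N$. The lemma gives an $S(2,3,n)$ that splits into at most $\binom L3+Lt$ sail-free systems. As $n$ can be arbitrarily large, the sail is not $\bigl(\binom L3+Lt\bigr)$-Ramsey.
\end{proof}

\section{Proofs that the constructions are fan-free}\label{sec3}

In this section we prove the three parts of Lemma \ref{props}.

\subsection{Proof that Construction \ref{c1} is sail-free}

A type has $16$ entries, each with $q$ possible values, so there are at most $q^{16}$ types. Fix a type $T=(P^1,P^2)$. Each new vertex of $H_T$ is added to a matching, so $H_T$ is linear.

Suppose that an edge $\{x_1,x_2,z\}$ of $H_T$ is contained in $\Gamma(v)$, where $z$ is new. Then $v$ is old, and $vx_1$ and $vx_2$ are edges of $G_T$. Hence
\[
P(v,x_1)=P^\alpha\qquad\text{and}\qquad P(v,x_2)=P^\beta
\]
for some $\alpha,\beta\in\{1,2\}$. Since $v$ is adjacent to $z$, it lies in an edge $y_1y_2$ of $G_T$ with the same label as $x_1x_2$. Say $v=y_\gamma$, and let $w$ be the other end of this edge. Then $P(v,w)=P^\gamma$.

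Compare the two labels at $j=(\alpha,\beta,\gamma)$. By \eqref{label},
\[
a_j(x_1)+a_j(x_2)+\varepsilon_js_{x_\gamma}=a_j(v)+a_j(w)+\varepsilon_js_v.
\]
Subtracting $2a_j(v)$ from both sides and applying $\chi_v$, we get
\[
\theta_j(v,x_1)+\theta_j(v,x_2)-\theta_j(v,w)+\varepsilon_j\chi_v(s_{x_\gamma}-s_v)=0.
\]
Rounding changes each of the first three terms by at most $1/(2q)\le\delta/8$. Therefore
\begin{equation}\label{key}
\norm{\omega_j+\varepsilon_j\chi_v(s_{x_\gamma}-s_v)}\le3\delta/8.
\end{equation}

If $\varepsilon_j=0$, then $\norm{\omega_j}>\delta/2$, which contradicts \eqref{key}. If $\varepsilon_j=1$, then $\norm{\omega_j}\le\delta/2$, and \eqref{key} gives $\norm{\chi_v(s_{x_\gamma}-s_v)}\le7\delta/8$. But $v$ and $x_\gamma$ lie in different classes, so this contradicts the assumption that the family is $\delta$-separated. Hence $H_T$ is sail-free.

To bound the cost, fix a label and a vertex $x$. If $xy$ has this label, then the class of $y$ determines $a(y)$, by \eqref{label}. Each class has at most $\lceil N/(m\abs A^8)\rceil\le2N/(m\abs A^8)$ vertices with a given vector. So the edges with this label form a graph of maximum degree at most $2N/\abs A^8$, which splits greedily into at most $4N/\abs A^8$ matchings. There are at most $\abs A^8$ labels, so the cost is at most $4N\le8N$. This proves Lemma \ref{props}(a).

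\subsection{Proof that Construction \ref{c2} is $F^4$-free}

For an edge $xy$ of $G$ with $x<y$, write $c=(p(x)+p(y))/2$ and $c'=2p(y)-p(x)$. The points $p(x),c,p(y),c'$ lie on a line in this order, and the consecutive distances are $\ell/2$, $\ell/2$ and $\ell$, where $\ell>0$.

We first check that any two vertices of a hyperedge determine it. This is clear for the two old vertices. The two new vertices determine the class and the points $c,c'$, and hence $x$ and $y$. An old vertex and $c$ determine the other old vertex. An old vertex $v$ together with $\ell$ and $c'$ does so too: the distance from $p(v)$ to $c'$ is $2\ell$ if $v=x$ and $\ell$ if $v=y$, so it tells us which end $v$ is. Thus the hypergraph is linear.

Suppose that the hyperedge extending $xy$ is contained in $\Gamma(v)$. Then $v$ is old and lies in the class of $x$ and $y$. Since $v$ is adjacent to the new vertex in $Z_1$, the point $p(v)$ lies on the sphere with center $c$ and radius $\ell/2$. Since $v$ is adjacent to the new vertex in $Z_2$, the distance from $p(v)$ to $c'$ is $\ell$ or $2\ell$. On this sphere, $p(y)$ is the unique point nearest to $c'$, at distance $\ell$, and $p(x)$ is the unique point farthest from $c'$, at distance $2\ell$. So $v\in\{x,y\}$, contradicting $v\notin\Gamma(v)$.

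There are at most $db^2$ values of $\ell$, and at most $(3b)^d$ values of each of $c$ and $c'$. Since $b\le2M^{1/d}$, the cost is at most
\[
2\lceil\sqrt m\,\rceil\cdot db^2(3b)^d\le16d\,\sqrt m\;6^dM^{1+2/d}.
\]
We have $M^{2/d}\le e^{2\sqrt{\log M}}$ and $\log6<2$, so for large $M$ this is at most $\sqrt m\,Me^{4\sqrt{\log M}}$. This proves Lemma \ref{props}(b).

\subsection{Proof that Construction \ref{c3} is sail-free}

An old vertex $x$ and the new vertex of a hyperedge determine the class of the other old vertex $y$, as well as $i(y)$ and $p(y)$. So the hypergraph is linear.

Suppose that the hyperedge extending $xy$ is contained in $\Gamma(v)$. Then $v$ is old. Since it is adjacent to the new vertex, $i(v)\in\{i(x),i(y)\}$. But then $v$ is not adjacent to both $x$ and $y$, a contradiction.

Finally, $M'\le2M/k$, so the cost is at most $\binom k2M'\le kM$. This proves Lemma \ref{props}(c).

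\end{document}
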